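\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Zan}{Z_{\mathrm{an}}}
\newcommand{\Zalg}{Z_{\mathrm{alg}}}
\newcommand{\Gr}{Gr_{\omega}^{HNS}}
\newcommand{\ext}[1]{{\textstyle\bigwedge^{#1}}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\Kk}{\widehat{K}}

\begin{document}

\title[The Limit of the Yang-Mills Flow via Exterior Powers]{The Limit of the Yang-Mills Flow via Exterior Powers: A Short Proof of the Bando-Siu Conjecture for Vector Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

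\begin{abstract}
Let $E$ be a holomorphic vector bundle over a compact K\"{a}hler manifold. A theorem of Sibley and of Jacob identifies every Uhlenbeck limit of the Yang-Mills flow on $E$ with the double dual of the graded object of the Harder-Narasimhan-Seshadri filtration. We give a short proof. Comparing the flow with its own translate in time shows how fast the exterior powers of its gauge transformations grow. Normalised limits of holomorphic maps into exterior powers then produce both the destabilising subsheaves of $E$ and the required isomorphism. The proof uses no resolution of singularities, no approximate critical hermitian structures, no weakly holomorphic subbundles, and no existence theorem for Hermitian-Einstein metrics.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this article is the behaviour at infinity of the Yang-Mills flow on a holomorphic vector bundle $\E$ over a compact K\"{a}hler manifold $(X,\omega)$. The flow exists for all time, and for a stable bundle it converges to an Hermitian-Einstein connection (\cite{DO}, \cite{SI}; see also \cite{UY}). In general one only has subsequential limits in the sense of Uhlenbeck. These are Yang-Mills connections defined off a closed set $\Zan$ of real codimension at least four, and by the work of Bando and Siu \cite{BS} they determine reflexive sheaves on $X$.

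There is an algebraic candidate for this sheaf. The bundle $\E$ has a Harder-Narasimhan-Seshadri ($HNS$) filtration, whose quotients $Q_i$ are stable and torsion free. Their direct sum $\Gr(\E)$ is locally free off an analytic set $\Zalg$ of complex codimension at least two. Following the picture proposed by Atiyah and Bott \cite{AB} for Riemann surfaces, Bando and Siu conjectured that the limit is the double dual of $\Gr(\E)$. This was established for curves by Daskalopoulos \cite{D} and R\aa de \cite{R}, for surfaces by Daskalopoulos and Wentworth \cite{DW}, and in all dimensions by Sibley \cite[Theorem 1.1]{SIB} and Jacob \cite{J}. Our purpose is to give a simpler proof of their theorem, which reads as follows.

\begin{theorem}\label{main}
Let $(X,\omega)$ be a compact K\"{a}hler manifold, $A_0$ an integrable unitary connection on an hermitian vector bundle $E\to X$, and $\E=(E,\dbar_{A_0})$. Let $A_t$ be the Yang-Mills flow starting from $A_0$. Every sequence of times tending to infinity has a subsequence along which $A_t$ has an Uhlenbeck limit $(E_\infty,A_\infty)$, and every such limit has the following properties.
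\begin{enumerate}
\item The holomorphic bundle $E_\infty$ extends over $\Zan$ to a reflexive sheaf isomorphic to $\Gr(\E)^{**}$. In particular $E_\infty\cong\Gr(\E)$ over $X-(\Zalg\cup\Zan)$.
\item The isomorphism may be chosen to carry $A_\infty$ to the direct sum of the admissible Hermitian-Einstein connections of the sheaves $Q_i^{**}$.
\end{enumerate}
Thus $A_t$ converges in the sense of Uhlenbeck, as $t\to\infty$, to a limit that depends only on $\E$ and $\omega$.
\end{theorem}

The existing proofs have two parts. The first determines the Harder-Narasimhan ($HN$) type of the limit, by constructing metrics whose Hermitian-Einstein tensor is close to the type of $\E$. In \cite{SIB} this is done by resolving the filtration, applying the Donaldson-Uhlenbeck-Yau theorem on the blowup, and cutting off. In \cite{J} a modified Donaldson functional is bounded below, again on a resolution. A later route, due to C.~Li, C.~Zhang and X.~Zhang \cite{LZZ2} and to Chen, Li, Zhang and Zhang \cite{CLZZ}, obtains the metrics from the perturbed equation of Uhlenbeck and Yau and then compares two solutions of the flow. The second part builds the isomorphism one quotient at a time. The difficulty there is that the connections induced on subsheaves and quotients are singular, and \cite{SIB} overcomes it with a degenerate flow on the blowup. The extensions of the theorem to reflexive sheaves \cite{LZZ1} and to reflexive Higgs sheaves \cite{JZ} also work on a resolution of the filtration.

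We keep the division into two parts, but the only metrics we estimate are the smooth ones on $E$ and its tensor bundles. Section 2 lists the results we quote: the existence of the $HNS$ filtration, Uhlenbeck compactness, and the extension theorems of Shiffman and Bando-Siu. These, with the existence of the flow, are the background needed to formulate Theorem \ref{main}. We also prove there that nonzero maps from a fixed coherent sheaf have, after scaling, a nonzero limit. Section 3 contains some elementary identities for the flow.

In Section 4 we bound the type of the limit from above. Let $g_t$ be the complex gauge transformations generated by the flow, and $\lambda_1\geq\dots\geq\lambda_r$ the eigenvalues of $\sqrt{-1}\Lambda_\omega F_{A_\infty}$. The $L^2$ norm of $\ext{k}(g_tg_{t+s}^{-1})$ is non-increasing in $t$. Comparing $t=0$ with $t=\infty$ gives
\[
\bigl\Vert \ext{k}g_s^{-1}\bigr\Vert_{L^2}\geq e^{s(\lambda_1+\dots+\lambda_k)}.
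\]
When $\lambda_k>\lambda_{k+1}$, this growth forces a normalised limit of $\ext{k}g_t^{-1}$ to give the Pl\"{u}cker coordinates of a rank $k$ subsheaf of $\E$ of degree at least $\lambda_1+\dots+\lambda_k$.

Section 5 constructs the isomorphism. If $S$ is a term of rank $k$ in the filtration and $Q$ is the next quotient, the wedge product maps $\det S\otimes Q$ into the \emph{vector bundle} $\ext{k+1}\E$. We take limits of this map, so no connection on $S$ or $Q$ is ever needed. Section 6 is not part of the proof. It shows that approximate critical hermitian structures, and the version of the theorem for minimising sequences, follow in a few lines.

Several of the ingredients are adapted from earlier work. Normalising gauge transformations to obtain a nonzero holomorphic limit, and the fact that two solutions of the flow do not move apart, are both due to Donaldson \cite{DO}. Extracting a destabilising subsheaf from a divergent family of metrics is the strategy of \cite{UY} and \cite{SI}. The induction along the filtration comes from \cite{DW} and \cite{SIB}, and replacing a subsheaf by a line in an exterior power is a classical device \cite{KOB}. Our growth estimate is analogous to known results on the rate of escape of gradient flows of convex functions in non-positive curvature; see \cite{HS} and, for related results, \cite{XIA}. To our knowledge, what is new is the use of exterior powers in Propositions \ref{growth}, \ref{upper} and \ref{static}.

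\section{Preliminary Remarks}

We may assume that $X$ is connected. Its dimension is $n$, and the rank of $E$ is $r$. All integrals over $X$ are taken against the volume measure scaled to have mass one. We write $\Vert\cdot\Vert$ and $\langle\cdot,\cdot\rangle$ for the $L^2$ norm and the real $L^2$ inner product, using the Hilbert-Schmidt norm on homomorphisms. The Hermitian-Einstein tensor of a Chern connection $A$ is $K_A=\sqrt{-1}\Lambda_\omega F_A$. Degrees are scaled so that a vector bundle has degree $\int_X\Tr K_A$; this does not affect stability. For any local holomorphic section $s$, the K\"{a}hler identities give
\begin{equation}\label{bochner}
\nabla_A^*\nabla_A s=K_As.
\end{equation}

\subsection{Subsheaves and the $HNS$ Filtration}

Call a closed set $Z\subset X$ \textbf{small} if its $(2n-2)$-dimensional Hausdorff measure is zero. Then $X-Z$ is connected and of full measure, and holomorphic functions extend across $Z$ \cite[Lemma 3]{SHI}.

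\begin{lemma}\label{hartogs}
If $Z$ is small, $\F$ is coherent and $\mathcal G$ is reflexive, then every map $\F\to\mathcal G$ over $X-Z$ extends uniquely to $X$.
\end{lemma}

\begin{proof}
Locally $\F$ is the cokernel of a map $\alpha$ of free sheaves. Dualising a presentation of $\mathcal G^*$ shows that $\mathcal G$ is locally the kernel of a map $\beta$ of free sheaves. A map $\F\to\mathcal G$ is then a holomorphic matrix $M$ with $M\alpha=0$ and $\beta M=0$. The entries of $M$ extend, and the equations persist by continuity.
\end{proof}

For the following material see \cite[Chapter V]{KOB}. A torsion free sheaf is locally free off an analytic set of codimension at least two. Its determinant is a line bundle, which is multiplicative in exact sequences and unchanged by passing to the double dual. A line bundle with a nonzero section has non-negative degree, and if the degree is zero the section vanishes nowhere.

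\begin{lemma}\label{schur}
Let $Q$ and $P$ be stable reflexive sheaves with slopes $\mu(Q)\geq\mu(P)$. Then any nonzero map $Q\to P$ is an isomorphism.
\end{lemma}

\begin{proof}
The image $I$ satisfies $\mu(Q)\leq\mu(I)\leq\mu(P)\leq\mu(Q)$, so stability forces $\rk Q=\rk I=\rk P$. The determinant of the map is therefore a nonzero section of a line bundle of degree zero, and vanishes nowhere. Hence the map is invertible off a set of codimension two, and the inverse extends by Lemma \ref{hartogs}.
\end{proof}

We fix an $HNS$ filtration, written as a single chain
\[
0=S_0\subset S_1\subset\dots\subset S_l=\E,\qquad Q_i=S_i/S_{i-1}.
\]
The $Q_i$ are torsion free and stable (hence so are the $Q_i^{**}$), their slopes are non-increasing, and $\Gr(\E)=\oplus_iQ_i$. Off the set $\Zalg$ where some $Q_i$ is not locally free, the $S_i$ are subbundles. The \textbf{$HN$ type} $\mu=(\mu_1,\dots,\mu_r)$ of $\E$ lists each $\mu(Q_i)$ with multiplicity $\rk Q_i$.

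For a non-increasing $r$-tuple $\lambda$, put $\sigma_k(\lambda)=\lambda_1+\dots+\lambda_k$. We write $\lambda\leq\mu$ if $\sigma_k(\lambda)\leq\sigma_k(\mu)$ for every $k$. Call $k$ a \textbf{vertex} of $\lambda$ if $k=r$ or $\lambda_k>\lambda_{k+1}$. Since $k\mapsto\sigma_k(\mu)$ is concave, it suffices to check the inequality at the vertices of $\lambda$. Every subsheaf $S\subset\E$ of rank $k$ satisfies
\begin{equation}\label{polygon}
\deg S\leq\sigma_k(\mu).
\end{equation}
Indeed, $(S\cap S_i)/(S\cap S_{i-1})$ is a subsheaf of $Q_i$. If its rank is $k_i$, its degree is at most $k_i\mu(Q_i)$, and $\sum k_i=k$.

\subsection{Uhlenbeck Limits}

The next two theorems are standard. They are recorded in essentially this form in \cite[Section 2]{SW}.

\begin{theorem}[Uhlenbeck compactness; \cite{U}, \cite{UY}, \cite{NA}]\label{uhl}
Let $A_j$ be integrable unitary connections on $E$ whose tensors $K_j=K_{A_j}$ are uniformly bounded and satisfy $\Vert\nabla_{A_j}K_j\Vert\to0$. Fix $p>2n$. After passing to a subsequence there exist:
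\begin{itemize}
\item a closed set $\Zan$ of finite $(2n-4)$-dimensional Hausdorff measure (empty if $n=1$);
\item an hermitian bundle $E_\infty$ over $X-\Zan$ with a smooth integrable unitary connection $A_\infty$, such that $F_{A_\infty}\in L^2$ and $K_\infty=K_{A_\infty}$ is parallel;
\item unitary identifications of $E$ with $E_\infty$ of class $L^p_2$, defined over any given compact subset of $X-\Zan$ for large $j$, under which $A_j\to A_\infty$ weakly in $L^p_{1,loc}$.
\end{itemize}
\end{theorem}

We call $(E_\infty,A_\infty)$ an \textbf{Uhlenbeck limit}, and suppress the identifications from the notation. The constant eigenvalues $\lambda=(\lambda_1\geq\dots\geq\lambda_r)$ of $K_\infty$ form its \textbf{type}. By Sobolev embedding, $A_j\to A_\infty$ locally uniformly. The $K_j$ are then bounded in $L^2_{1,loc}$, so $K_j\to K_\infty$ strongly in $L^2_{loc}$. Since they are also uniformly bounded, every continuous conjugation invariant function $\varphi$ on hermitian matrices satisfies
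\begin{equation}\label{invariant}
\int_X\varphi(K_j)\longrightarrow\varphi(\operatorname{diag}\lambda).
\end{equation}

A metric on the locally free part of a reflexive sheaf is \textbf{admissible} if its curvature is in $L^2$ and its Hermitian-Einstein tensor is bounded.

\begin{theorem}[Bando-Siu \cite{BS}]\label{bs}
Let $V$ be an hermitian holomorphic bundle defined off a closed set of finite $(2n-4)$-dimensional Hausdorff measure, with curvature in $L^2$ and parallel Hermitian-Einstein tensor $K$. Then $V$ is an orthogonal, holomorphic direct sum of bundles that extend to stable reflexive sheaves $P_a$ on $X$. On $P_a$ one has $K=\mu(P_a)\,\mathrm{Id}$, and the metric extends to an admissible Hermitian-Einstein metric. Such a metric on a stable reflexive sheaf is unique up to a constant factor.
\end{theorem}

This combines the removable singularities theorem \cite[Theorem 2]{BS} with the easy direction and the uniqueness in \cite[Theorem 3]{BS}. We write $\E_\infty=\oplus_aP_a$ for the resulting extension of $E_\infty$. The type $\lambda$ lists each $\mu(P_a)$ with multiplicity $\rk P_a$.

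\subsection{Limits of Holomorphic Maps}

The following is Donaldson's normalisation argument. We measure a map by its values on local generators, so that the source may be any coherent sheaf.

\begin{lemma}\label{limit}
Let $V_j$ be hermitian holomorphic bundles on $X$ with uniformly bounded Hermitian-Einstein tensors. Suppose that off a small set $Z$, and under unitary identifications as above, their Chern connections converge locally uniformly to that of a bundle $V_\infty\to X-Z$. Let $\F$ be a coherent sheaf on $X$ and $f_j:\F\to V_j$ nonzero holomorphic maps. Then, for suitable $c_j>0$, a subsequence of $c_jf_j$ converges locally uniformly on $X-Z$ to a nonzero holomorphic map $f:\F\to V_\infty$.

If $\F=\mathcal O_X$, one may take $c_j=\Vert f_j\Vert^{-1}$. The sections $c_jf_j$ are then uniformly bounded and $\Vert f\Vert=1$.
\end{lemma}

\begin{proof}
Take a finite open cover $\{U_\alpha\}$ such that $\F|_{U_\alpha}$ is generated by finitely many sections $e_{\alpha m}$, and a subordinate partition of unity $\rho_\alpha$. (For $\F=\mathcal O_X$ use the generator $1$.) For a map $f$ from $\F$ to an hermitian bundle set
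\[
|f|_\alpha^2=\sum_m|f(e_{\alpha m})|^2,\qquad |f|^2=\sum_\alpha\rho_\alpha|f|^2_\alpha.
\]
Near any point, each system of generators is a holomorphic linear combination of any other. Hence $|f|$ and $|f|_\alpha$ are comparable on compact subsets of $U_\alpha$, with constants independent of $f$ and of its target.

By \eqref{bochner}, $d^*d|f_j|_\alpha^2\leq C|f_j|_\alpha^2$ with $C$ independent of $j$. The mean value inequality \cite[Theorem 9.20]{GT} and the comparability just noted give
\[
\sup_X|f_j|^2\leq C\int_X|f_j|^2.
\]
Rescale so that $\int_X|f_j|^2=1$. The sections $s_j=f_j(e_{\alpha m})$ are then locally bounded, and
\[
\dbar_{V_\infty}s_j=(\dbar_{V_\infty}-\dbar_{V_j})s_j\longrightarrow0
\]
locally uniformly on $U_\alpha-Z$. By interior elliptic estimates they are bounded in $L^p_{1,loc}$ with $p>2n$, so a subsequence converges locally uniformly to a holomorphic section. These limits satisfy all the relations among the $e_{\alpha m}$, and so define a map $f$. Since $Z$ has measure zero, bounded convergence gives $\int_X|f|^2=1$.
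\end{proof}

\section{The Yang-Mills Flow and Basic Properties}

The Yang-Mills flow $\partial_tA_t=-d_{A_t}^*F_{A_t}$ has a solution through integrable unitary connections for all $t\geq0$ (\cite{DO}, \cite{SI}). Write $\nabla_t$, $K_t$ and $\E_t$ for the covariant derivative, Hermitian-Einstein tensor and holomorphic bundle at time $t$. The K\"{a}hler identities give
\begin{equation}\label{flow}
\partial_tA_t=(\dbar_{A_t}-\partial_{A_t})K_t,\qquad
\partial_tK_t=-\nabla_t^*\nabla_tK_t.
\end{equation}
In particular $|\partial_tA_t|=|\nabla_tK_t|$ pointwise. Define complex gauge transformations by
\begin{equation}\label{gauge}
\partial_tg_t=-K_tg_t,\qquad g_0=\mathrm{Id}.
\end{equation}
By \eqref{flow} the operator $g_t^{-1}\circ\dbar_{A_t}\circ g_t$ is constant in $t$. Thus $g_t:\E\to\E_t$ is a holomorphic isomorphism.

Parts (1) and (2) of the next lemma are well known (compare \cite[Chapter 6]{DK}).

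\begin{lemma}\label{basic}
Along the flow:
\begin{enumerate}
\item $K_t$ is uniformly bounded and $\Vert\nabla_tK_t\Vert\to0$, so Theorem \ref{uhl} applies to any sequence $t_j\to\infty$;
\item all Uhlenbeck limits of the flow have the same type $\lambda$;
\item for fixed $s>0$, $\sup_{0\leq u\leq s}\Vert K_{t+u}-K_t\Vert\to0$ as $t\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{flow},
\begin{equation}\label{energy}
(\partial_t+d^*d)|K_t|^2=-2|\nabla_tK_t|^2.
\end{equation}
Hence $K_t$ is bounded by the maximum principle, and $y(t)=\Vert\nabla_tK_t\Vert^2$ is integrable on $[0,\infty)$. Moreover
\[
y'=2\langle[\partial_tA_t,K_t],\nabla_tK_t\rangle-2\Vert\nabla_t^*\nabla_tK_t\Vert^2\leq Cy,
\]
so $y(t)\leq e^C\int_{t-1}^ty\to0$.

(2) For each integer $q\geq1$, the derivative of $\int_X\Tr K_t^q$ is $-q\langle\nabla_t(K_t^{q-1}),\nabla_tK_t\rangle=O(y(t))$. This is integrable, so $\int_X\Tr K_t^q$ has a limit as $t\to\infty$. By \eqref{invariant} the limit equals $\sum_i\lambda_i^q$ for every Uhlenbeck limit, and the power sums determine $\lambda$.

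(3) Let $\varepsilon=\sup_{t'\geq t}\Vert\nabla_{t'}K_{t'}\Vert$. For $0\leq u\leq s$ we have $\Vert A_{t+u}-A_t\Vert\leq s\varepsilon$, and therefore $\Vert\nabla_{t+u}K_t\Vert\leq(1+Cs)\varepsilon$. Thus
\[
\frac{d}{du}\Vert K_{t+u}-K_t\Vert^2
=-2\langle\nabla_{t+u}K_{t+u},\nabla_{t+u}(K_{t+u}-K_t)\rangle
\leq2(1+Cs)\varepsilon^2.
\]
Integrate in $u$ and use that $\varepsilon\to0$ as $t\to\infty$.
\end{proof}

\section{Growth Along the Flow/Upper Bound for the $HN$ Type of the Limit}

Let $\lambda$ be the common type of the Uhlenbeck limits of the flow, and fix $1\leq k\leq r$. Put $G_t=\ext{k}g_t$, and let $\Kk_t$ be the Hermitian-Einstein tensor of $\ext{k}\E_t$, namely $K_t$ acting as a derivation. By \eqref{gauge},
\[
\partial_tG_t=-\Kk_tG_t,\qquad\partial_tG_t^{-1}=G_t^{-1}\Kk_t.
\]
For any Uhlenbeck limit, the largest eigenvalue of $\Kk_\infty$ is $\sigma_k(\lambda)$.

\begin{proposition}\label{growth}
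For every $s\geq0$ we have $\Vert G_s^{-1}\Vert\geq e^{s\sigma_k(\lambda)}$.
\end{proposition}

\begin{proof}
Consider $\Phi_{t,s}=G_tG_{t+s}^{-1}$, a holomorphic section of $\Hom(\ext{k}\E_{t+s},\ext{k}\E_t)$. The Hermitian-Einstein tensor of this bundle is $\Phi\mapsto\Kk_t\Phi-\Phi\Kk_{t+s}$. So by \eqref{bochner},
\[
\partial_t\Phi_{t,s}=-\Kk_t\Phi_{t,s}+\Phi_{t,s}\Kk_{t+s}=-\nabla^*\nabla\Phi_{t,s},
\]
where $\nabla$ is its Chern connection. Hence $\Vert\Phi_{t,s}\Vert$ is non-increasing in $t$, and
\begin{equation}\label{monotone}
\Vert G_s^{-1}\Vert=\Vert\Phi_{0,s}\Vert\geq\Vert\Phi_{t,s}\Vert\qquad\text{for all }t\geq0.
\end{equation}

Next, $\Phi_{t,0}=\mathrm{Id}$ and $\partial_u\Phi_{t,u}=\Phi_{t,u}\Kk_{t+u}$. It follows that $\Phi_{t,u}$ is bounded for $0\leq u\leq s$, uniformly in $t$, and that
\[
\Phi_{t,s}-e^{s\Kk_t}=\int_0^s\Phi_{t,u}\,(\Kk_{t+u}-\Kk_t)\,e^{(s-u)\Kk_t}\,du.
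\]
By Lemma \ref{basic}(3), the right hand side tends to zero in $L^2$ as $t\to\infty$. Along a sequence $t_j\to\infty$ with an Uhlenbeck limit, \eqref{invariant} now gives
\[
\lim_{j\to\infty}\Vert\Phi_{t_j,s}\Vert=\lim_{j\to\infty}\Vert e^{s\Kk_{t_j}}\Vert=\Vert e^{s\Kk_\infty}\Vert\geq e^{s\sigma_k(\lambda)}.
\]
Combine this with \eqref{monotone}.
\end{proof}

\begin{proposition}\label{upper}
If $k$ is a vertex of $\lambda$, then $\E$ has a subsheaf of rank $k$ and degree at least $\sigma_k(\lambda)$. Consequently $\lambda\leq\mu$.
\end{proposition}

\begin{proof}
Put $\psi_t=G_t^{-1}/\Vert G_t^{-1}\Vert$. Then
\[
\frac{d}{dt}\log\Vert G_t^{-1}\Vert=\langle\psi_t\Kk_t,\psi_t\rangle.
\]
By Proposition \ref{growth} there are times $t_j\to\infty$ with $\liminf_j\langle\psi_{t_j}\Kk_{t_j},\psi_{t_j}\rangle\geq\sigma_k(\lambda)$. Pass to a subsequence with an Uhlenbeck limit; its type is $\lambda$ by Lemma \ref{basic}(2). Apply Lemma \ref{limit} to the sections $\psi_{t_j}$ of $\Hom(\ext{k}\E_{t_j},\ext{k}\E)$. They are uniformly bounded, and a subsequence converges off $\Zan$ to a holomorphic map $\psi:\ext{k}E_\infty\to\ext{k}\E$. Since $\Kk_{t_j}\to\Kk_\infty$ boundedly and in $L^2_{loc}$,
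\begin{equation}\label{rayleigh}
\Vert\psi\Vert=1,\qquad\langle\psi\Kk_\infty,\psi\rangle\geq\sigma_k(\lambda).
\end{equation}

Let $T\subset\E_\infty$ be the sum of those $P_a$ with $\mu(P_a)\geq\lambda_k$. As $k$ is a vertex, $T$ has rank $k$, and $L=\det T$ is a line bundle on $X$ of degree $\sigma_k(\lambda)$. Off $\Zan$, $L=\ext{k}T$ is exactly the eigenspace of $\Kk_\infty$ for its largest eigenvalue $\sigma_k(\lambda)$. So \eqref{rayleigh} shows that $\psi|_L\neq0$. By Lemma \ref{hartogs} this restriction extends to a nonzero map
\[
\xi:L\longrightarrow\ext{k}\E
\]
over $X$.

The values of $\xi$ are decomposable $k$-vectors. Indeed, the elements of $\ext{k}T$ are decomposable, each $\psi_{t_j}$ is a multiple of $\ext{k}g_{t_j}^{-1}$, and the cone of decomposable vectors is closed. Therefore the coherent sheaf
\[
S=\ker\bigl(\E\xrightarrow{\ \wedge\,\xi\ }\ext{k+1}\E\otimes L^*\bigr)
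\]
has rank $k$, and $\xi$ spans $\ext{k}S$ at a general point. The quotient $\E/S$ is torsion free, so $S$ is a subbundle off a set of codimension two. There $\xi$ takes values in $\ext{k}S$ by continuity. Lemma \ref{hartogs} now gives a nonzero map $L\to\det S$ on $X$, whence $\deg S\geq\deg L=\sigma_k(\lambda)$.

By \eqref{polygon}, $\sigma_k(\lambda)\leq\sigma_k(\mu)$ at every vertex of $\lambda$, and so $\lambda\leq\mu$.
\end{proof}

\section{Proof of the Main Theorem}

What remains makes no use of the flow.

\begin{proposition}\label{static}
Let $A_j$ be a sequence as in Theorem \ref{uhl}, with an Uhlenbeck limit $\E_\infty=\oplus_aP_a$ of type $\lambda$. Suppose that there are holomorphic isomorphisms $g_j:\E\to\E_j=(E,\dbar_{A_j})$, and that $\lambda\leq\mu$. Then there are exactly $l$ summands $P_a$, and they can be numbered so that $P_i\cong Q_i^{**}$.
\end{proposition}

\begin{proof}
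Let $U=X-(\Zan\cup\Zalg)$. The complement of $U$ is small, and all the sheaves $S_i$, $Q_i$, $P_a$ are vector bundles on $U$. We write $S_i(x)$, and so on, for their fibres. Passing to subsequences and renumbering the $P_a$ as we go, we construct by induction on $i$ subsheaves $T_i\subset\E_\infty$ such that:
\begin{itemize}
\item[(a)] $P_a\cong Q_a^{**}$ for $a\leq i$;
\item[(b)] $\E_\infty=T_i\oplus R_i$, where $R_i=\oplus_{a>i}P_a$;
\item[(c)] for each $x\in U$, $g_jS_i(x)\to T_i(x)$ in the Grassmannian of $E_\infty(x)$.
\end{itemize}
We begin with $T_0=0$. At $i=l$, (a) proves the proposition, since the ranks add up to $r$.

Assume (a)--(c) for some $i<l$, and put $k=\rk S_i$ and $Q=Q_{i+1}$. By (a) and (b), $T_i\cong\oplus_{a\leq i}Q_a^{**}$. So $T_i$ has rank $k$, and we may fix an isomorphism $\det S_i\cong\det T_i$.

\medskip\noindent\textbf{Step 1 (A nonzero map $Q^{**}\to R_i$).}
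Off $\Zalg$ the wedge product defines an injective bundle map
\[
\iota:\det S_i\otimes Q\longrightarrow\ext{k+1}\E,
\]
which extends to $X$ by Lemma \ref{hartogs}. Apply Lemma \ref{limit} to the maps $(\ext{k+1}g_j)\circ\iota$ into $\ext{k+1}\E_j$. After scaling and passing to a subsequence we obtain maps $f_j$ converging off $\Zan$ to a holomorphic map
\[
f:\det S_i\otimes Q\longrightarrow\ext{k+1}E_\infty.
\]
It is nonzero, and so is its restriction to the dense set $U$.

Fix $x\in U$, a generator $e$ of $\det S_i(x)$, and the corresponding generator $\tau$ of $\det T_i(x)$. By (c) there are generators $\tau_j$ of $\ext{k}(g_jS_i(x))$ with $\tau_j\to\tau$. For large $j$, $R_i(x)$ is a complement to $g_jS_i(x)$. Let $p_j$ be the projection onto $R_i(x)$ along $g_jS_i(x)$. Then $p_jg_j$ induces a linear map $Q(x)\to R_i(x)$, and for a suitable nonzero multiple $\phi_j$ of this map,
\[
f_j(e\otimes v)=\tau_j\wedge\phi_j(v),\qquad v\in Q(x).
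\]
The maps $w\mapsto\tau_j\wedge w$ on $R_i(x)$ converge to the \emph{injective} map $w\mapsto\tau\wedge w$, and the $f_j$ converge at $x$. Hence $\phi_j$ converges to a linear map $\phi_x:Q(x)\to R_i(x)$, and
\[
f(e\otimes v)=\tau\wedge\phi_x(v).
\]
Thus over $U$ the map $f$ takes values in the holomorphic subbundle $\det T_i\otimes R_i$ of $\ext{k+1}E_\infty$. Cancelling $\det S_i\cong\det T_i$, we see that the $\phi_x$ form a nonzero holomorphic map $Q\to R_i$ over $U$. By Lemma \ref{hartogs} it extends to a map $\phi:Q^{**}\to R_i$ over $X$.

\medskip\noindent\textbf{Step 2 (Splitting off a summand).}
Renumber the summands of $R_i$ so that the component $Q^{**}\to P_{i+1}$ of $\phi$ is nonzero. The number $\deg T_i+\mu(P_{i+1})$ is a sum of $k+1$ entries of $\lambda$, with distinct indices. Therefore
\[
\deg T_i+\mu(P_{i+1})\leq\sigma_{k+1}(\lambda)\leq\sigma_{k+1}(\mu)=\deg S_i+\mu(Q).
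\]
Since $\deg T_i=\deg S_i$, this says that $\mu(P_{i+1})\leq\mu(Q)$. By Lemma \ref{schur} the component $Q^{**}\to P_{i+1}$ is an isomorphism, which is (a) for $i+1$. It follows that $R_i=\phi(Q^{**})\oplus R_{i+1}$, so
\[
T_{i+1}=T_i\oplus\phi(Q^{**})
\]
satisfies (b). It also follows that $\phi_x$ is injective for every $x\in U$. Hence
\[
g_jS_{i+1}(x)=g_jS_i(x)\oplus\phi_j(Q(x))\longrightarrow T_i(x)\oplus\phi_x(Q(x))=T_{i+1}(x),
\]
which is (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Uhlenbeck limits exist by Lemma \ref{basic}(1). Let $(E_\infty,A_\infty)$ be any one of them, taken along times $t_j$. Its type satisfies $\lambda\leq\mu$ by Lemma \ref{basic}(2) and Proposition \ref{upper}. Proposition \ref{static}, applied to the maps $g_{t_j}$, gives
\[
\E_\infty=\oplus_iP_i\cong\oplus_iQ_i^{**}=\Gr(\E)^{**}.
\]
As $Q_i=Q_i^{**}$ off $\Zalg$, this proves (1). By Theorem \ref{bs}, $A_\infty$ is the direct sum of the Chern connections of admissible Hermitian-Einstein metrics on the $P_i$. These metrics are unique up to constant factors, which do not affect the connections. The isomorphisms $P_i\cong Q_i^{**}$ therefore identify $A_\infty$ with the connection described in (2).
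\end{proof}

\section{Approximate Critical Hermitian Structures/Minimising Sequences}

We finish by recovering the two companion results of \cite{SIB}, namely Theorems 1.3 and 7.1 there. Let $\pi_{i,t}$ be the orthogonal projection onto $g_tS_i$, defined off $\Zalg$, and set
\[
\Psi_t=\sum_{i=1}^l\mu(Q_i)(\pi_{i,t}-\pi_{i-1,t})
=\mu(Q_l)\,\mathrm{Id}+\sum_{i<l}\bigl(\mu(Q_i)-\mu(Q_{i+1})\bigr)\pi_{i,t}.
\]

\begin{corollary}
For $1\leq p<\infty$, $\Vert K_t-\Psi_t\Vert_{L^p}\to0$ as $t\to\infty$. That is, given $\delta>0$, the pullback of the metric of $E$ by $g_t$ is an $L^p$ $\delta$-approximate critical hermitian structure on $\E$ for all large $t$.
\end{corollary}

\begin{proof}
Every sequence $t_j\to\infty$ has a subsequence as in the proof of Proposition \ref{static}, and it suffices to argue along this. If $\mu(Q_i)>\mu(Q_{i+1})$, then Lemma \ref{schur} shows that $T_i\cong\oplus_{a\leq i}P_a$ has no nonzero map to $R_i$. So $T_i$ equals $\oplus_{a\leq i}P_a$ by (b). By (c), $\Psi_{t_j}\to K_\infty$ pointwise on $U$. Also $K_{t_j}\to K_\infty$ in $L^2_{loc}$, and both sequences are uniformly bounded.
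\end{proof}

Write $|\mu|^2=\sum_i\mu_i^2$. The next statement assumes only that the $L^2$ energy is minimised, which is the case $\alpha=2$ of the hypothesis in \cite[Theorem 7.1]{SIB}.

\begin{corollary}
Let $A_j$ be integrable unitary connections on $E$ with $(E,\dbar_{A_j})\cong\E$ and $\Vert K_{A_j}\Vert\to|\mu|$. Then, off a closed set of finite $(2n-4)$-dimensional Hausdorff measure and up to unitary gauge, a subsequence converges in $L^2_{loc}$ to a limit satisfying (1) and (2) of Theorem \ref{main}.
\end{corollary}

\begin{proof}
Let $A_{j,t}$ be the flow starting from $A_j$, with tensor $K_{j,t}$. By Theorem \ref{main}, \eqref{invariant} and \eqref{energy}, $\Vert K_{j,t}\Vert$ decreases to $|\mu|$ as $t\to\infty$, and
\[
2\int_0^\infty\Vert\nabla K_{j,t}\Vert^2dt=\Vert K_{A_j}\Vert^2-|\mu|^2\longrightarrow0.
\]
Choose $s_j\in[1,2]$ with $\Vert\nabla K_{j,s_j}\Vert\to0$, and put $A_j'=A_{j,s_j}$. Then $\Vert A_j'-A_j\Vert\to0$. The tensors $K_{j,s_j}$ are uniformly bounded, by \eqref{energy} and the boundedness of the heat kernel of $X$ for times in $[1,2]$. So a subsequence of $A'_j$ has an Uhlenbeck limit. Its type $\lambda$ satisfies $|\lambda|=|\mu|$ and $\sigma_r(\lambda)=\deg\E=\sigma_r(\mu)$. By Proposition \ref{static} and Theorem \ref{bs}, it remains to show that $\lambda=\mu$.

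Let $k=\rk S_i$. Lemma \ref{limit}, applied to $\det S_i\to\ext{k}\E\cong\ext{k}(E,\dbar_{A_j'})$, gives a nonzero map $\det S_i\to\ext{k}E_\infty$. By Theorem \ref{bs} the target extends to a sum of stable sheaves of slope at most $\sigma_k(\lambda)$, and the map extends by Lemma \ref{hartogs}. Hence $\sigma_k(\mu)=\deg S_i\leq\sigma_k(\lambda)$. This covers every vertex of $\mu$, so summation by parts gives
\[
|\lambda-\mu|^2=|\lambda|^2-|\mu|^2-2\sum_{k<r}(\mu_k-\mu_{k+1})\bigl(\sigma_k(\lambda)-\sigma_k(\mu)\bigr)\leq0.\qedhere
\]
\end{proof}

\end{document}
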